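\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\widetilde}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

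\title{The sharp lower bound for relaxation times of non-reversible lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relaxation time of a second-order lift of a reversible diffusion is known to be at least a constant times the square root of the relaxation time of the diffusion. We determine the best constant for every level of accuracy. It is given in terms of a radial solution of the sinh-Gordon equation, and it is attained for every Gaussian target measure. We also show that the spectral gap of a lift obeys no corresponding bound, which answers a question of Eberle and L\"orler.
\end{abstract}

\section{Introduction}

Adding a velocity variable to a reversible Markov process can turn diffusive motion into ballistic motion. For Markov chains, this effect and its limits are described by the theory of lifts \cite{DHN,CLP}. Eberle and L\"orler \cite{EL24} introduced a counterpart for diffusions, called second-order lifts, which covers Langevin dynamics, randomised Hamiltonian Monte Carlo and several other samplers. The aim of this paper is to find out exactly how much can be gained by passing to such a lift.

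We begin with what is known. If $(\hat P_t)$ is a lift of a reversible semigroup $(P_t)$, then
\begin{equation}\label{eq:old}
    t_\rel(\hat P)\ \geq\ c\,\sqrt{t_\rel(P)}
\end{equation}
with $c=1/(2\sqrt2)\approx0.35$ by \cite[Theorem 11]{EL24}. The proof estimates the singular value gap of the generator. Combining this estimate with \cite[Theorem 7]{EL26} gives $c=(1-e^{-1})/\sqrt2\approx0.45$. The bound has been applied to generalised Langevin equations in \cite{BLW} and extended to subgeometric diffusions in \cite{GRW}. In the other direction, critically damped Langevin dynamics with a Gaussian target shows that $c$ cannot exceed $1.94$, see \cite[Example 14]{EL24}. Moreover, \cite[Remark 12]{EL24} asks whether the spectral gaps of the generators always satisfy $\gap(\hat L)\leq C\sqrt{\gap(L)}$ for some constant $C$.

The following example indicates what to expect. For a two-sided Brownian motion $W$, let
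\begin{equation}\label{eq:window}
    X_t\ =\ \sqrt{2/\pi}\int_{t-\pi}^t\sin(t-\theta)\diff W_\theta\,.
\end{equation}
The position $X_t$ and its velocity $\dot X_t$ are independent standard normal variables. If the increments of $W$ on $[t-\pi,t]$ are included in the state, one obtains a Markov process which is a lift of the Ornstein--Uhlenbeck process and forgets its initial state completely after time $\pi$. By Wirtinger's inequality, no moving average over a shorter window has position and velocity of equal variance. We will see that in fact no lift reaches equilibrium exactly at an earlier time. This is a continuous-time relative of the Haagerup--de la Harpe inequality for nilpotent contractions \cite{HH}; a perturbative version of the latter for almost nilpotent contractions is given in \cite{BC}.

Our main result solves the corresponding extremal problem when only a contraction by a factor $\eps\in(0,1)$ is required. Let $u$ be the solution of the radial sinh-Gordon equation
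\begin{equation}\label{eq:P3}
    u''(t)+\frac1t\,u'(t)+\sinh u(t)\cosh u(t)=0\,,\qquad u(0)=2\artanh\sqrt\eps\,,\quad u'(0)=0\,,
\end{equation}
which is a form of the third Painlev\'e equation, and define $\tau(\eps)$ by
\begin{equation}\label{eq:tau}
    \int_0^{\tau(\eps)}\cosh u(t)\diff t\ =\ \pi\,.
\end{equation}
We prove that every lift of every reversible diffusion satisfies
\begin{equation}\label{eq:main}
    t_\rel(\hat P,\eps)\ \geq\ \frac{\tau(\eps)}{\sqrt{2\gap(L)}}\,,
\end{equation}
and that for each $\eps$ and each Gaussian target there is a lift for which equality holds. In particular, the best constant in \eqref{eq:old} is $c=\tau(e^{-1})/\sqrt2\approx1.63$.

Section \ref{sec:setting} fixes the setting. In Section \ref{sec:convolution}, we solve a convolution equation with a Bessel kernel in terms of \eqref{eq:P3}, and deduce a two-sided inequality which takes the place of Wirtinger's inequality. Section \ref{sec:lower} transfers this inequality to arbitrary contraction semigroups and proves \eqref{eq:main}, see Theorem \ref{thm:lower}. In Section \ref{sec:sharp}, the same convolution equation is used to construct lifts attaining the bound, see Theorem \ref{thm:sharp}. There we also give a negative answer to the question on spectral gaps, even for finite-dimensional linear diffusions, see Theorem \ref{thm:gap}.

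\section{Lifts, relaxation times and the optimal constant}\label{sec:setting}

Let $(P_t)_{t\geq0}$ be the semigroup on $L^2(\mu)$ of a reversible diffusion with state space $\mathcal S$, invariant probability measure $\mu$, generator $L$ and Dirichlet form $\Ecal$. Let $(\hat P_t)_{t\geq0}$ be the strongly continuous semigroup on $L^2(\hat\mu)$ of a Markov process on $\mathcal S\times\mathcal V$, with generator $\hat L$ and an invariant probability measure $\hat\mu$ whose first marginal is $\mu$. Here $\mathcal V$ is an arbitrary measurable space. We write $\pr(x,v)=x$, and $L_0^2$ denotes the functions with mean zero.

\begin{defi}[Lifts and relaxation times \cite{EL24}]\label{def:lift}\mbox{}
\begin{enumerate}[(i)]
\item We call $(\hat P_t)$ a \emph{(second-order) lift} of $(P_t)$ if for all $f,g\in\dom(L)$ we have $f\circ\pr\in\dom(\hat L)$ and
\begin{equation}\label{eq:lift}
    \big(\hat L(f\circ\pr),g\circ\pr\big)_{L^2(\hat\mu)}=0\,,\qquad
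    \big(\hat L(f\circ\pr),\hat L(g\circ\pr)\big)_{L^2(\hat\mu)}=2\Ecal(f,g)\,.
\end{equation}
\item Let $\norm{\hat P_t}$ be the operator norm on $L_0^2(\hat\mu)$. For $\eps\in[0,1)$, the \emph{$\eps$-relaxation time} is $t_\rel(\hat P,\eps)=\inf\{t\geq0\colon\norm{\hat P_t}\leq\eps\}$, and $t_\rel(\hat P)=t_\rel(\hat P,e^{-1})$.
\end{enumerate}
\end{defi}

The spectral gap $\gap(\hat L)$ is the infimum of the real parts of the spectrum of $-\hat L$ on $L_0^2(\hat\mu)$. For the reversible process,
\begin{equation}\label{eq:gap}
    \frac1{t_\rel(P)}=\gap(L)=\inf\big\{\Ecal(f,f)\colon f\in\dom(L)\cap L_0^2(\mu),\ \norm f_{L^2(\mu)}=1\big\}\,.
\end{equation}

Let us check that $\tau(\eps)$ is well defined. Under the substitution $u(t)=\gamma(t^2)$, the problem \eqref{eq:P3} becomes
\begin{equation}\label{eq:gamma}
    \gamma'(x)=-\frac18\int_0^1\sinh\big(2\gamma(\theta x)\big)\diff\theta\,,\qquad \gamma(0)=2\artanh\sqrt\eps\,.
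\end{equation}
Picard iteration gives a unique local solution, and \eqref{eq:gamma} shows inductively that it is smooth up to $x=0$. Since $(u')^2+\sinh^2u$ is non-increasing, the solution is global and $1\leq\cosh u\leq\cosh u(0)=(1+\eps)/(1-\eps)$. Hence
\begin{equation*}
    \sigma(T)=\int_0^T\cosh u(t)\diff t
\end{equation*}
takes the value $\pi$ at a unique time $\tau(\eps)$. We have $\tau(0)=\pi$ and
\begin{equation}\label{eq:taubounds}
    \pi\,\frac{1-\eps}{1+\eps}\ \leq\ \tau(\eps)\ <\ \pi\qquad\text{for }\eps\in(0,1)\,.
\end{equation}
Already this crude estimate gives $\tau(e^{-1})/\sqrt2>1$. Solving \eqref{eq:P3} numerically yields $\tau(e^{-1})\approx2.31$. No proof below uses this numerical value.

\section{A two-sided inequality of Wirtinger type}\label{sec:convolution}

Throughout this section, $\eps\in(0,1)$ and $T>0$. Functions and measures on $[0,T]$ are extended by zero. We denote the Laplace transform by $\wt\psi(s)=\int e^{-st}\psi(t)\diff t$ and the reflection by $\psi^\sharp(t)=\overline{\psi(T-t)}$, and similarly for measures. Thus $\wt{\psi^\sharp}(s)=e^{-sT}\overline{\wt\psi(-\bar s)}$.

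Let $r(s)=\sqrt{s^2+1}$ be the branch on $\C\setminus[-i,i]$ with $r(s)\sim s$ at infinity. It is odd, and $r(s)-s$ is holomorphic at infinity. Let $J_0$ and $J_1$ be the Bessel functions, and $k(t)=J_1(t)/t$. Then $k\in L^1(0,\infty)$, and on the half-line we have the classical transforms
\begin{equation}\label{eq:bessel}
    \wt{J_0}(s)=1/r(s)\,,\qquad \wt k(s)=r(s)-s\qquad\text{for }\Re s>0\,.
\end{equation}
Let $K\psi=k*\psi$ on $L^2(0,T)$, with adjoint $K^*\psi(t)=\int_t^Tk(\theta-t)\psi(\theta)\diff\theta$. For $\lambda>0$, we consider the equation
\begin{equation}\label{eq:conv}
    (1-\lambda)\psi'+K\psi+\lambda K^*\psi=0\qquad\text{on }(0,T)
\end{equation}
for real functions $\psi$ in the Sobolev space $H^{1,2}(0,T)$. To a solution we associate the signed measure
\begin{equation*}
    E_\psi(\diff t)=\psi(0)\,\delta_0(\diff t)+(\psi'+K\psi)(t)\diff t-\lambda\psi(T)\,\delta_T(\diff t)\qquad\text{on }[0,T]\,.
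\end{equation*}
Reflection exchanges $K$ and $K^*$. Therefore, if $\psi$ is a solution with parameter $\lambda$, then
\begin{equation}\label{eq:reflection}
    \psi^\sharp\text{ is a solution with parameter }1/\lambda\,,\quad\text{and}\quad E_{\psi^\sharp}=-\lambda^{-1}(E_\psi)^\sharp\,.
\end{equation}

\subsection{Uniqueness and location of zeros}

\begin{lemm}\label{lem:unique}
Let $\psi\neq0$ be a solution of \eqref{eq:conv} with $\lambda=\eps$.
\begin{enumerate}[(i)]
\item We have $|\psi(T)|<|\psi(0)|$. In particular, $\psi$ is unique up to a constant factor.
\item The function $\wt\psi$ has no zeros in $\{\Re s\geq0\}$.
\end{enumerate}
\end{lemm}

The proof of (ii) adapts Fej\'er's classical argument for the zeros of orthogonal polynomials.

\begin{proof}
By \eqref{eq:bessel}, $i\xi+\wt k(i\xi)$ equals $\sqrt{1-\xi^2}$ for $|\xi|\leq1$ and $i\operatorname{sgn}(\xi)\sqrt{\xi^2-1}$ for $|\xi|>1$.

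(i) Multiplying \eqref{eq:conv} by $\psi$, integrating, and using Plancherel's theorem gives
\begin{equation*}
    \frac{1-\eps}2\big(\psi(0)^2-\psi(T)^2\big)=(1+\eps)(K\psi,\psi)=\frac{1+\eps}{2\pi}\int_{-1}^1\sqrt{1-\xi^2}\,|\wt\psi(i\xi)|^2\diff\xi\,.
\end{equation*}
The right-hand side is positive since $\wt\psi$ is a non-zero entire function.

(ii) Suppose that $\wt\psi(\zeta)=0$. Then $g(t)=\int_0^te^{\zeta(t-\theta)}\psi(\theta)\diff\theta$ is a non-zero function in $H^{1,2}_0((0,T),\C)$, and $\wt\psi=(s-\zeta)\wt g$. We multiply \eqref{eq:conv} by $\bar g$, integrate by parts, and apply Plancherel's theorem to obtain
\begin{equation*}
    \int_\R(i\xi-\zeta)\,\ell(\xi)\,|\wt g(i\xi)|^2\diff\xi=0\,,\qquad
    \ell(\xi)=\begin{cases}(1+\eps)\sqrt{1-\xi^2}&\text{if }|\xi|\leq1,\\ i(1-\eps)\operatorname{sgn}(\xi)\sqrt{\xi^2-1}&\text{if }|\xi|>1.\end{cases}
\end{equation*}
Write $\int\xi^j\ell(\xi)|\wt g(i\xi)|^2\diff\xi=a_j+ib_j$ for $j=0,1$. The real parts come from $|\xi|\leq1$ and the imaginary parts from $|\xi|>1$, so that $|a_1|<a_0$ and $|b_0|<b_1$. Consequently,
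\begin{equation*}
    \Re\zeta=\Re\frac{i(a_1+ib_1)}{a_0+ib_0}=\frac{a_1b_0-a_0b_1}{a_0^2+b_0^2}<0\,.\qedhere
\end{equation*}
\end{proof}

\subsection{Existence via the sinh-Gordon equation}

The next lemma is the only place where \eqref{eq:P3} is used. Its proof relies on the standard zero-curvature representation of the sinh-Gordon equation; see \cite{Bob}, and \cite{BI} for the connection between radial solutions and factorisation problems.

\begin{lemm}[Phase formula]\label{lem:phase}
Equation \eqref{eq:conv} with $\lambda=\eps$ has a real-analytic solution $\varphi\neq0$ for which $E=E_\varphi$ satisfies
\begin{equation}\label{eq:phase}
    \int_{[0,T]}e^{i(T/2-t)}E(\diff t)=e^{i\sigma(T)/2}\,.
\end{equation}
Moreover, there are functions $\alpha,\beta$, holomorphic on $\{|s|>1\}\cup\{\infty\}$, such that
\begin{equation}\label{eq:RH}
    \wt E-r\wt\varphi=e^{-sT}\beta\,,\qquad \wt E-\eps r\wt\varphi=\alpha\,.
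\end{equation}
\end{lemm}

\begin{proof}
\emph{Step 1: a linear system.} For $s\in\C$, let $F(t,s)$ and $G(t,s)$ solve
\begin{equation*}
    \partial_tF=\tfrac12\big(s\cosh(u)F+\sinh(u)G\big)\,,\qquad
    \partial_tG=-\tfrac12\big((s^2+1)\sinh(u)F+s\cosh(u)G\big)
\end{equation*}
with $F(0,s)=0$ and $G(0,s)=1$. These functions are entire in $s$ and real for real $s$, and
\begin{equation}\label{eq:Gi}
    G(T,-i)=e^{i\sigma(T)/2}\,.
\end{equation}
For $|s|>1$ and $r=r(s)$, set
\begin{equation*}
    y_1(t,s)=\sqrt\eps\,G(t,-s)-rF(t,s)\,,\qquad y_2(t,s)=G(t,s)+\sqrt\eps\,rF(t,-s)\,.
\end{equation*}
Then $2\partial_ty_1=s\cosh(u)y_1-r\sinh(u)y_2$ and $2\partial_ty_2=r\sinh(u)y_1-s\cosh(u)y_2$. Hence the vector $y=(y_2+y_1,\,y_2-y_1)^\top$ solves
\begin{equation}\label{eq:ysystem}
    \partial_ty=\Big({-\frac{r+s}4}N(u)+\frac{r-s}4N(-u)\Big)y\,,\qquad N(w)=\begin{pmatrix}0&e^w\\e^{-w}&0\end{pmatrix}.
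\end{equation}
Its initial value $y^0=(1+\sqrt\eps,1-\sqrt\eps)^\top$ satisfies $N(u(0))y^0=y^0$ by the choice of $u(0)$.

\emph{Step 2: behaviour at infinity.} For $p,q\in[0,T]$, let $w(p,q)=\gamma(pq)=u(\sqrt{pq})$. By \eqref{eq:gamma}, $w$ is smooth and $w_{pq}=-\frac18\sinh(2w)$. With $D=\diag(1,-1)$, define
\begin{equation*}
    U=-\frac{r+s}4N(w)-\frac{w_p}2D\,,\qquad V=\frac{r-s}4N(-w)+\frac{w_q}2D\,.
\end{equation*}
Using $N'=DN$, $[D,N]=2DN$, $[N(w),N(-w)]=2\sinh(2w)D$ and $(r+s)(r-s)=1$, we find
\begin{equation*}
    \partial_qU-\partial_pV+[U,V]=-\Big(w_{pq}+\frac18\sinh(2w)\Big)D=0\,.
\end{equation*}
Thus the system $\partial_p\mathbf y=U\mathbf y$, $\partial_q\mathbf y=V\mathbf y$, $\mathbf y(0,0)=y^0$ has a solution on $[0,T]^2$. Since $w_p=w_q$ on the diagonal, $\mathbf y(t,t)$ solves \eqref{eq:ysystem}, and so $\mathbf y(T,T)=y(T,s)$.

We now compute $\mathbf y(T,T)$ along two sides of the square. On $\{q=0\}$, the function $w$ is constant and equal to $u(0)$, whence $\mathbf y(T,0)=e^{-(r+s)T/4}y^0$. On $\{p=T\}$, the matrix $V$ depends on $s$ only through $r-s$, and it does so affinely. It follows that $e^{sT/2}y(T,s)$ is an entire function of $r-s$. In particular, it is holomorphic on $\{|s|>1\}\cup\{\infty\}$. The entire functions
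\begin{equation*}
    \Phi(s)=\eps^{-1/2}e^{-sT/2}F(T,s)\,,\qquad \Psi(s)=e^{-sT/2}G(T,-s)
\end{equation*}
therefore satisfy
\begin{equation*}
    \Psi-r\Phi=\eps^{-1/2}e^{-sT/2}y_1(T,s)=e^{-sT}\beta\,,\qquad \Psi-\eps r\Phi=e^{-sT/2}y_2(T,-s)=\alpha
\end{equation*}
with $\alpha$ and $\beta$ holomorphic on $\{|s|>1\}\cup\{\infty\}$.

\emph{Step 3: inversion of the transforms.} Suppose that $\alpha_1,\beta_1$ are holomorphic for $|s|>1$ and vanish at infinity, and that $\alpha_1-e^{-sT}\beta_1$ extends to an entire function. Expansion in powers of $1/s$ shows that $\alpha_1$ is the Laplace transform on $(0,\infty)$ of the entire function $g(t)=\frac1{2\pi i}\oint_{|s|=2}e^{st}\alpha_1(s)\diff s$. Likewise, $\beta_1$ is the transform of $\frac1{2\pi i}\oint_{|s|=2} e^{st}\beta_1(s)\diff s$, which equals $g(t+T)$ by Cauchy's theorem. Hence $\alpha_1-e^{-sT}\beta_1$ is the transform of $g1_{[0,T]}$.

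We apply this to $(1-\eps)\Phi=(\alpha-e^{-sT}\beta)/r$ and, after subtracting from $\alpha$ and $\beta$ their values at infinity, to $(1-\eps)\Psi=\alpha-\eps e^{-sT}\beta$. We obtain $\Phi=\wt\varphi$ for a real-analytic function $\varphi\colon[0,T]\to\R$, and $\Psi=\wt E$ for a signed measure $E$ on $[0,T]$. This proves \eqref{eq:RH}, and \eqref{eq:phase} follows from \eqref{eq:Gi}.

Since $r=s+\wt k$, and since $e^{-sT}\beta$ is the transform of a measure on $[T,\infty)$, the first identity in \eqref{eq:RH} shows that
\begin{equation*}
    E=\varphi(0)\delta_0+(\varphi'+K\varphi)\diff t\qquad\text{on }[0,T)\,.
\end{equation*}
Replacing $s$ by $-s$ in the second identity gives
\begin{equation}\label{eq:RH2}
    \wt{E^\sharp}+\eps r\wt{\varphi^\sharp}=e^{-sT}\alpha(-s)\,,
\end{equation}
and the same argument yields $E=\eps(\varphi'-K^*\varphi)\diff t-\eps\varphi(T)\delta_T$ on $(0,T]$. Comparing the two expressions, we see that $\varphi$ solves \eqref{eq:conv} with $\lambda=\eps$ and that $E=E_\varphi$. Finally, $\varphi\neq0$ by \eqref{eq:phase}.
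\end{proof}

\subsection{The inequality}

For $T\in(0,\pi)$ and $\psi\in L^2(0,T)$, we set
\begin{equation}\label{eq:Q}
    Q_T(\psi)=\int_0^T\big(|h'|^2-|h|^2\big)\diff t+\tan(T/2)\,|h(T)|^2\,,\qquad\text{where }h=J_0*\psi\,.
\end{equation}

\begin{lemm}[Two-sided inequality]\label{lem:Q}
For every $T\in(0,\tau(\eps))$ there is a $\delta>0$ such that
\begin{equation*}
    (\eps+\delta)\norm\psi^2\ \leq\ Q_T(\psi)\ \leq\ \eps^{-1}\norm\psi^2
\end{equation*}
for all square-integrable functions $\psi$ on $(0,T)$ with values in a real Hilbert space.
\end{lemm}

\begin{proof}
By expansion in an orthonormal basis, it suffices to consider real-valued functions. Since $h'=\psi+J_0'*\psi$, the form $Q_T$ is represented by a self-adjoint operator $\mathcal Q_T$ such that $\mathcal Q_T-I$ is an integral operator with bounded kernel. After rescaling to $L^2(0,1)$, this compact operator depends continuously on $T\in(0,\pi)$ in norm, and it tends to zero as $T\to0$. Thus the minimum and the maximum of $\spec(\mathcal Q_T)$ are continuous in $T$, tend to $1$ as $T\to0$, and are eigenvalues unless they equal $1$. It is therefore enough to show that neither $\eps$ nor $1/\eps$ is an eigenvalue of $\mathcal Q_T$ for any $T<\tau(\eps)$.

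Suppose that $\mathcal Q_T\psi=\lambda\psi$ with $\lambda\in\{\eps,1/\eps\}$ and $\psi\neq0$, and let $h=J_0*\psi$. By \eqref{eq:bessel}, convolution with $J_0$ maps $L^2(0,T)$ bijectively onto $\{g\in H^{1,2}(0,T)\colon g(0)=0\}$, with inverse $g\mapsto g'+Kg$. Hence for all such $g$,
\begin{equation*}
    \int_0^T(h'g'-hg)\diff t+\tan(T/2)\,h(T)g(T)=\lambda\int_0^T\psi\,(g'+Kg)\diff t\,.
\end{equation*}
This means that $h'-\lambda\psi\in H^{1,2}(0,T)$ and
\begin{equation}\label{eq:EL}
    (h'-\lambda\psi)'+h+\lambda K^*\psi=0\,,\qquad (h'-\lambda\psi)(T)+\tan(T/2)\,h(T)=0\,.
\end{equation}
As $h'-\lambda\psi=(1-\lambda)\psi-Kh$ and $\lambda\neq1$, we have $\psi\in H^{1,2}(0,T)$. The identity $(s^2+1)\wt{J_0}=s+\wt k$ gives
\begin{equation*}
    h''+h=\psi'+K\psi\,,\qquad h(0)=0\,,\quad h'(0)=\psi(0)\,.
\end{equation*}
Thus the first equation in \eqref{eq:EL} is \eqref{eq:conv}. Moreover, by variation of constants,
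\begin{equation*}
    h(T)=\int\sin(T-t)\,E_\psi(\diff t)\,,\qquad (h'-\lambda\psi)(T)=\int\cos(T-t)\,E_\psi(\diff t)\,,
\end{equation*}
so that the second equation in \eqref{eq:EL} reads
\begin{equation}\label{eq:bc}
    \int_{[0,T]}\cos(T/2-t)\,E_\psi(\diff t)=0\,.
\end{equation}
By \eqref{eq:reflection}, this condition is preserved under reflection, and we may assume that $\lambda=\eps$. Then $\psi$ is a multiple of $\varphi$ by Lemma \ref{lem:unique}, and \eqref{eq:phase} and \eqref{eq:bc} imply $\cos(\sigma(T)/2)=0$. This is impossible, because $0<\sigma(T)<\pi$ for $T<\tau(\eps)$.
\end{proof}

\section{The lower bound for relaxation times}\label{sec:lower}

Let $(S_t)_{t\geq0}$ be a strongly continuous contraction semigroup with generator $A$ on a real Hilbert space $H$. We call $f\in\dom(A)$ \emph{conservative} if $(Af,f)=0$. The symmetric bilinear form
\begin{equation*}
    b(g,h)=-(Ag,h)-(g,Ah)\,,\qquad g,h\in\dom(A)\,,
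\end{equation*}
is non-negative. For conservative $f$, the Cauchy--Schwarz inequality gives $b(\cdot,f)=0$, that is,
\begin{equation}\label{eq:antisym}
    f\in\dom(A^*)\qquad\text{and}\qquad A^*f=-Af\,.
\end{equation}

\begin{lemm}[Speed of conservative vectors]\label{lem:speed}
Let $\eps\in(0,1)$ and $t>0$. If $\norm{S_t}\leq\eps$, then $t\,\norm{Af}\geq\tau(\eps)\norm f$ for every conservative $f$.
\end{lemm}

The first step of the proof uses the translation representations of a contraction semigroup and of its adjoint, which are familiar from dilation theory \cite{SNF}.

\begin{proof}
We show that $T<\tau(\eps)$ and $\norm{S_T}\leq\eps$ imply $\norm{Af}\geq\norm f$. The lemma follows by applying this to the semigroup with generator $(t/T)A$ and letting $T\uparrow\tau(\eps)$.

Let $C=\tan(T/2)$. For $z\in H$, we consider the path
\begin{equation*}
    x(t)=S_tz-S_{T-t}^*S_Tz\,,\qquad t\in[0,T]\,,
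\end{equation*}
which satisfies $x(T)=0$, and we define bounded operators $Y$ and $Z$ on $H$ by
\begin{equation*}
    Yz=\int_0^TJ_0(t)\,x(t)\diff t\,,\qquad Zz=x(0)+\int_0^TJ_0'(t)\,x(t)\diff t+C\,Yz\,.
\end{equation*}

\emph{Step 1: inner products along the path.} Let $\mathcal D$ be the Hilbert space obtained from $(\dom(A),b)$ by factoring out null vectors and completing. For $z\in\dom(A)$, let $\omega(t)\in\mathcal D$ be the class of $S_tz$. Differentiation in $l$ shows that for $t_1,t_2,l\geq0$,
\begin{equation}\label{eq:defect}
    \int_0^l\big(\omega(t_1+\theta),\omega(t_2+\theta)\big)\diff\theta=(S_{t_1}z,S_{t_2}z)-(S_{t_1+l}z,S_{t_2+l}z)\,.
\end{equation}
In particular, $z\mapsto\omega$ extends to a contraction from $H$ to $L^2((0,\infty),\mathcal D)$, and \eqref{eq:defect} holds for all $z\in H$. Let $\omega_*$ be the corresponding function for the adjoint semigroup and the vector $z'=S_Tz$. On $(0,T)$, set $\psi(t)=\omega(T-t)$ and $\psi_*(t)=\omega_*(t)$. For $0\leq t_1\leq t_2\leq T$,
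\begin{align*}
    (x(t_1),x(t_2))&=\big[(S_{t_1}z,S_{t_2}z)-(S_{T-t_2+t_1}z,S_Tz)\big]-\big[(S^*_{t_2-t_1}z',z')-(S^*_{T-t_1}z',S^*_{T-t_2}z')\big]\\
    &=\int_{t_2}^T\big(\psi(\theta-t_1),\psi(\theta-t_2)\big)\diff\theta-\int_{t_2}^T\big(\psi_*(\theta-t_1),\psi_*(\theta-t_2)\big)\diff\theta\,,
\end{align*}
where we have used \eqref{eq:defect} for $\omega$ and $\omega_*$ with $l=T-t_2$. Hence for every finite signed measure $\chi$ on $[0,T]$,
\begin{equation}\label{eq:gram}
    \norm[\Big]{\int x\diff\chi}^2=\norm{\chi*\psi}_{L^2(0,T)}^2-\norm{\chi*\psi_*}_{L^2(0,T)}^2\,.
\end{equation}
Furthermore, $R=S_T^*S_T$ satisfies $0\leq R\leq\eps^2I$, so that by \eqref{eq:defect},
\begin{equation}\label{eq:energies}
    \norm\psi^2=((I-R)z,z)\geq(1-\eps^2)\norm z^2\,,\qquad \norm{\psi_*}^2=(R(I-R)z,z)\leq\eps^2\norm\psi^2\,.
\end{equation}

\emph{Step 2: comparison of $Y$ and $Z$.} For $h=J_0*\psi$, we have $h'=\psi+J_0'*\psi$ and $\norm{h'+Ch}^2-(1+C^2)\norm h^2=Q_T(\psi)$, and similarly for $\psi_*$. By \eqref{eq:gram}, Lemma \ref{lem:Q} and \eqref{eq:energies},
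\begin{equation}\label{eq:key}
    \norm{Zz}^2-(1+C^2)\norm{Yz}^2=Q_T(\psi)-Q_T(\psi_*)\geq\delta\norm\psi^2\geq\delta(1-\eps^2)\norm z^2\,.
\end{equation}

\emph{Step 3: $Z$ is invertible.} For $\eta\geq0$, let $Z_\eta$ be the operator $Z$ associated to the semigroup $e^{-\eta t}S_t$, that is,
\begin{equation*}
    Z_\eta z=z-e^{-2\eta T}Rz+\int_0^T(J_0'+CJ_0)(t)\big(e^{-\eta t}S_tz-e^{-\eta(2T-t)}S_{T-t}^*S_Tz\big)\diff t\,.
\end{equation*}
This family is norm-continuous and tends to $I$ as $\eta\to\infty$. Since \eqref{eq:key} applies to each of these semigroups, it is bounded below uniformly in $\eta$. By a Neumann series argument, the set of $\eta$ for which $Z_\eta$ is invertible is open and closed. It is non-empty, and hence contains $0$.

\emph{Step 4: conclusion.} Let $f$ be conservative. By \eqref{eq:antisym}, $(x(t),f)=(z,S_t^*f)-(z',S_{T-t}f)$ is continuously differentiable with derivative $-(x(t),Af)$. As $J_0(0)=1$ and $x(T)=0$, an integration by parts yields
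\begin{equation*}
    (Zz,f)=(Yz,Af+Cf)\,.
\end{equation*}
We choose $z=Z^{-1}f$. By \eqref{eq:key}, and because $(Af,f)=0$,
\begin{equation*}
    \norm f^2\leq\norm{Yz}\,\norm{Af+Cf}\leq\frac{\norm f}{\sqrt{1+C^2}}\sqrt{\norm{Af}^2+C^2\norm f^2}\,.
\end{equation*}
This shows that $\norm{Af}\geq\norm f$.
\end{proof}

\begin{theo}[Sharp lower bound]\label{thm:lower}
Let $(\hat P_t)$ be any second-order lift of a reversible diffusion with semigroup $(P_t)$ and generator $L$. Then for all $\eps\in[0,1)$,
\begin{equation*}
    t_\rel(\hat P,\eps)\ \geq\ \frac{\tau(\eps)}{\sqrt{2\gap(L)}}\ =\ \frac{\tau(\eps)}{\sqrt2}\sqrt{t_\rel(P)}\,.
\end{equation*}
\end{theo}

\begin{proof}
Let $\eps>0$ and $\norm{\hat P_t}\leq\eps$, and let $f\in\dom(L)\cap L_0^2(\mu)$ be a unit vector. By \eqref{eq:lift}, $f\circ\pr$ is a conservative unit vector for $(\hat P_t)$ on $L_0^2(\hat\mu)$, and $\norm{\hat L(f\circ\pr)}^2=2\Ecal(f,f)$. Lemma \ref{lem:speed} gives $t\sqrt{2\Ecal(f,f)}\geq\tau(\eps)$, and the claim follows from \eqref{eq:gap}. The case $\eps=0$ follows by letting $\eps\downarrow0$ and using \eqref{eq:taubounds}.
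\end{proof}

\section{Lifts attaining the lower bound}\label{sec:sharp}

From now on, $\mu=\mathcal N(0,\Sigma)$ is a non-degenerate Gaussian measure on $\R^d$, and $(P_t)$ is the semigroup of the overdamped Langevin diffusion with generator $L=\frac12(\Delta-\Sigma^{-1}x\cdot\nabla)$. If $m$ is the smallest eigenvalue of $\Sigma^{-1}$, then $2\gap(L)=m$.

\subsection{Gaussian lifts from inner functions}

Let $\Hardy^2$ and $\Hardy^\infty$ be the Hardy spaces of the right half-plane, see e.g.\ \cite{Gar}. By the Paley--Wiener theorem, the Laplace transform is a unitary map from $L^2((0,\infty),\C)$ onto $\Hardy^2$, and it maps the functions vanishing on $(0,T)$ onto $e^{-sT}\Hardy^2$. A function $\Theta\in\Hardy^\infty$ is \emph{inner} if $|\Theta|=1$ almost everywhere on the imaginary axis. We call an inner function \emph{admissible} if it extends meromorphically to $\C$, is real on the real axis, and satisfies $\Theta(0)=1$. The associated model space
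\begin{equation*}
    H_\Theta=\{g\in L^2(0,\infty)\colon\wt g\perp\Theta\Hardy^2\}
\end{equation*}
is invariant under the left shifts $g\mapsto g(\cdot+t)$, whose restrictions we denote by $S_t^\Theta$. Since $H_\Theta$ is closed under complex conjugation, the norm of $S_t^\Theta$ is the same for real-valued and complex-valued functions.

\begin{lemm}[Moving-average lifts]\label{lem:gauss}
Let $\Theta$ be admissible, and suppose that $\Theta(ia)=-1$ for some $a>0$. Then $(P_t)$ has a lift such that
\begin{equation*}
    \norm{\hat P_t}=\norm[\big]{S^\Theta_{\sqrt m\,t/a}}\qquad\text{for all }t\geq0\,.
\end{equation*}
If $\dim H_\Theta=n<\infty$, then the lift is a linear diffusion on $\R^{nd}$, and every eigenvalue of the generator of $(S^\Theta_{\sqrt m\,t/a})_{t\geq0}$ is an eigenvalue of $\hat L$ on $L_0^2(\hat\mu)$.
\end{lemm}

\begin{proof}
We first find a conservative vector. Let
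\begin{equation*}
    \wt f(s)=\frac{1+\Theta(s)}{s^2+a^2}\,.
\end{equation*}
The singularities at $\pm ia$ are removable, so $\wt f$ and $s\wt f$ belong to $\Hardy^2$. Thus $f$ is a non-zero real function in $H^{1,2}(0,\infty)$ with $f(0)=0$. On the imaginary axis, $\overline\Theta\wt f=\overline{\wt f}$ is orthogonal to $\Hardy^2$, and hence $f\in H_\Theta$. The generator of $(S_t^\Theta)$ maps $f$ to $f'$, and $(f',f)=-f(0)^2/2=0$. Moreover, since $|1+\Theta|^2=2\Re(1+\Theta)$ on the imaginary axis,
\begin{equation*}
    a^2\norm f^2-\norm{f'}^2=\frac1{2\pi}\int_\R\frac{|1+\Theta(i\xi)|^2}{a^2-\xi^2}\diff\xi=\frac1\pi\Re\int_\R\wt f(i\xi)\diff\xi=2f(0)=0\,.
\end{equation*}
After normalisation, $\norm f=1$ and $\norm{f'}=a$.

We may assume that $\Sigma^{-1}=\diag(m_1,\dots,m_d)$. Let $c_j=\sqrt{m_j}/a$, let $\mathbf H$ be the direct sum of $d$ copies of the real space $H_\Theta$, and let $\mathbf S_t=\bigoplus_jS^\Theta_{c_jt}$, with generator $\mathbf A$. Given independent two-sided Brownian motions $W^1,\dots,W^d$, we set
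\begin{equation*}
    I_t(g)=\sum_{j=1}^d\int_{-\infty}^{c_jt}g_j(c_jt-\theta)\diff W^j_\theta\,,\qquad g=(g_1,\dots,g_d)\in\mathbf H\,.
\end{equation*}
Let $e_j\in\mathbf H$, $j\leq d$, be the copy of $f$ in the $j$-th summand, and complete these vectors to an orthonormal basis $(e_j)_j$. Define
\begin{equation*}
    X_t=\big(m_j^{-1/2}I_t(e_j)\big)_{j\leq d}\,,\qquad V_t=\big(I_t(e_j)\big)_{j>d}\,.
\end{equation*}
For $l\geq0$, the variables $I_{t+l}(g)-I_t(\mathbf S_lg)$ are independent of the past up to time $t$, and $I_t(\mathbf S_lg)$ is a function of $(X_t,V_t)$. Hence $(X_t,V_t)$ is a stationary time-homogeneous Markov process. Its invariant measure $\hat\mu$ is the product of $\mu$ and at most countably many standard normal distributions. If $H_\Theta$ is finite-dimensional, the process solves a linear stochastic differential equation.

By Mehler's formula, $\hat P_t$ is the second quantisation of $\mathbf S_t$. That is, if the $k$-th Wiener chaos is identified with the $k$-th symmetric tensor power of $\mathbf H$, then $\hat P_t$ acts on it as $\mathbf S_t^{\otimes k}$, see \cite[Chapter 4]{Jan}. Therefore, $\norm{\hat P_t}=\sup_{k\geq1}\norm{\mathbf S_t}^k=\norm{S^\Theta_{\sqrt m\,t/a}}$. The statement on eigenvalues follows by restriction to the first chaos.

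It remains to verify \eqref{eq:lift}. For a multi-index $\mathbf k$, let $h_{\mathbf k}$ be the normalised Hermite polynomial in the variables $\sqrt{m_j}\,x_j$. These polynomials form an orthonormal basis of $L^2(\mu)$, and $-2Lh_{\mathbf k}=(\sum_jk_jm_j)h_{\mathbf k}$. The vectors $\mathbf Ae_1,\dots,\mathbf Ae_d$ are orthogonal to each other and to $e_1,\dots,e_d$, and $\norm{\mathbf Ae_j}^2=m_j$. Differentiating the tensor powers thus gives
\begin{equation*}
    \hat L(h_{\mathbf k}\circ\pr)(X_0,V_0)=\sum_{j=1}^d\sqrt{k_j}\;h_{\mathbf k-\mathbf 1_j}(X_0)\,I_0(\mathbf Ae_j)\,,
\end{equation*}
where $\mathbf 1_j$ is the $j$-th unit multi-index. These functions are orthogonal to all functions of $X_0$ and to each other, and their squared norms are $\sum_jk_jm_j$. This proves \eqref{eq:lift} for polynomials. Since $\hat L$ is closed, it follows that $\dom(L)\circ\pr\subseteq\dom(\hat L)$ and that \eqref{eq:lift} holds on all of $\dom(L)$.
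\end{proof}

For $\Theta(s)=e^{-\pi s}$ and $a=1$, we have $H_\Theta=L^2(0,\pi)$ and $S_\pi^\Theta=0$, and we recover the example \eqref{eq:window}.

\subsection{The extremal inner function}

The next lemma produces an inner function which agrees modulo $e^{-sT}\Hardy^\infty$ with $-\eps$ times another inner function. This structure is modelled on the extremal functions in Sarason's interpolation theory \cite{Sar}.

\begin{lemm}\label{lem:inner}
Let $\eps\in(0,1)$ and $T=\tau(\eps)$, and let $E$ be the measure from Lemma \ref{lem:phase}. Then $\Theta=\wt{E^\sharp}/\wt E$ is an admissible Blaschke product with $\Theta(i)=-1$ and $\norm{S_T^\Theta}\leq\eps$.
\end{lemm}

\begin{proof}
\emph{Step 1: $\Theta$ is admissible.} As $|s|\to\infty$ in the closed right half-plane,
\begin{equation}\label{eq:asymp}
    s\wt\varphi(s)=\varphi(0)-\varphi(T)e^{-sT}+o(1)\,,\qquad \wt E(s)=\varphi(0)-\eps\varphi(T)e^{-sT}+o(1)\,.
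\end{equation}
Hence by Lemma \ref{lem:unique}, $B=\wt{\varphi^\sharp}/\wt\varphi$ is inner and holomorphic in a neighbourhood of the closed half-plane. Let
\begin{equation}\label{eq:Lambda}
    \Lambda=e^{sT}\big(\wt{E^\sharp}+\eps B\wt E\big)\,.
\end{equation}
By \eqref{eq:RH} and \eqref{eq:RH2}, $\Lambda(s)=\alpha(-s)+\eps B(s)\beta(s)$ for $|s|>1$, and thus $\Lambda\in\Hardy^\infty$.

Suppose that $\wt E(\zeta)=0$ with $\Re\zeta\geq0$. Then $g(t)=\int_{[0,t]}e^{\zeta(t-\theta)}E(\diff\theta)$ is a non-zero bounded function supported in $[0,T]$, and $\wt E=(s-\zeta)\wt g$ and $\wt{E^\sharp}=-(s+\bar\zeta)\wt{g^\sharp}$. Therefore,
\begin{equation*}
    e^{sT}\Big(\wt{g^\sharp}-\eps\,\frac{s-\zeta}{s+\bar\zeta}\,B\,\wt g\Big)=-\frac{\Lambda}{s+\bar\zeta}\,.
\end{equation*}
The factor $(s-\zeta)/(s+\bar\zeta)$ is inner, and equal to $1$ if $\Re\zeta=0$. So the left-hand side is holomorphic near the closed half-plane. The right-hand side is $O(1/|s|)$, and hence both sides belong to $\Hardy^2$. The function in brackets thus lies in $e^{-sT}\Hardy^2$ and is orthogonal to $\wt{g^\sharp}$. This gives $\norm g^2\leq\eps\norm g^2$, a contradiction.

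Together with \eqref{eq:asymp}, this shows that $\wt E$ is bounded away from zero on the closed half-plane. Since $\wt{E^\sharp}(s)=e^{-sT}\wt E(-s)$, the function $\Theta$ is admissible, and $\Theta(i)=e^{-i\sigma(T)}=-1$ by \eqref{eq:phase}. Dividing \eqref{eq:Lambda} by $\wt E$ yields
\begin{equation}\label{eq:mod}
    \Theta+\eps B\in e^{-sT}\Hardy^\infty\,.
\end{equation}
As a meromorphic inner function, $\Theta$ is a Blaschke product times $e^{-cs}$ for some $c\geq0$. If $c>0$, then \eqref{eq:mod} and $\wt{\varphi^\sharp}=B\wt\varphi$ show that $\varphi^\sharp$ vanishes on $(0,\min(c,T))$. This is impossible because $\varphi$ is real-analytic and non-zero. Hence $c=0$.

\emph{Step 2: the norm bound.} Let $\Pi\colon L^2(0,T)\to H_\Theta$ be the restriction of the orthogonal projection onto $H_\Theta$. Its adjoint is $\Pi^*g=g1_{(0,T)}$. By \eqref{eq:mod}, for $\psi\in L^2(0,T)$ and $h\in\Hardy^2$,
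\begin{equation*}
    |(\wt\psi,\Theta h)|=\eps\,|(\wt\psi,Bh)|\leq\eps\norm\psi\,\norm{\Theta h}\,,
\end{equation*}
and thus $\norm{\Pi\psi}^2\geq(1-\eps^2)\norm\psi^2$. Moreover, $\Pi^*$ is injective. Indeed, if $g\in H_\Theta$ and $\wt g=e^{-sT}h$ with $h\in\Hardy^2$, then
\begin{equation*}
    \norm{\wt E\,\wt g}^2=\big(\wt g,|\wt E|^2e^{-sT}h\big)=\big(\wt g,\Theta\wt E^2h\big)=0\,,
\end{equation*}
where the inner products are taken on the imaginary axis. Consequently, $\Pi$ is invertible, and $\norm{(\Pi^*)^{-1}}=\norm{\Pi^{-1}}\leq(1-\eps^2)^{-1/2}$. For $g\in H_\Theta$, we conclude that
\begin{equation*}
    \norm{S_T^\Theta g}^2=\norm g^2-\norm{\Pi^*g}^2\leq\eps^2\norm g^2\,.\qedhere
\end{equation*}
\end{proof}

\subsection{Optimality of the constant}

\begin{theo}[Attainment of the lower bound]\label{thm:sharp}
For every non-degenerate Gaussian measure on $\R^d$ and every $\eps\in[0,1)$, the corresponding overdamped Langevin diffusion has a lift with
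\begin{equation*}
    t_\rel(\hat P,\eps)=\frac{\tau(\eps)}{\sqrt{2\gap(L)}}\,.
\end{equation*}
For $\eps>0$, this value is also the infimum of $t_\rel(\hat P,\eps)$ over all lifts that are finite-dimensional linear diffusions.
\end{theo}

\begin{proof}
We apply Lemma \ref{lem:gauss} with $a=1$, taking $\Theta$ from Lemma \ref{lem:inner} if $\eps>0$ and $\Theta(s)=e^{-\pi s}$ if $\eps=0$. This gives a lift with $t_\rel(\hat P,\eps)\leq\tau(\eps)/\sqrt m$, and equality holds by Theorem \ref{thm:lower}.

Now let $\eps>0$. Exhaust the zeros of $\Theta$, counted with multiplicity, by finite sets that are symmetric under conjugation, and let $\Theta_n$ be the corresponding Blaschke products with $\Theta_n(0)=1$. They are admissible, and $H_{\Theta_n}$ is a finite-dimensional subspace of $H_\Theta$. In particular, $\norm{S^{\Theta_n}_{\tau(\eps)}}\leq\eps$. The zeros of $\Theta$ have no finite accumulation point, so $\Theta_n\to\Theta$ uniformly in a neighbourhood of $i$. By Hurwitz's theorem, for large $n$ there are points $s_n\to i$ with $\Theta_n(s_n)=-1$. A non-constant finite Blaschke product has modulus one only on the imaginary axis, and hence $s_n=ia_n$ with $a_n\to1$. Lemma \ref{lem:gauss} yields finite-dimensional linear lifts with $t_\rel(\hat P,\eps)\leq a_n\tau(\eps)/\sqrt m$.
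\end{proof}

\begin{rema}\mbox{}
\begin{enumerate}[(i)]
\item In the terminology of \cite[Definition 13]{EL24}, the smallest $C$ for which a $C$-optimal lift of a diffusion with positive spectral gap exists is $2\tau(e^{-1})\approx4.62$. Critical Langevin dynamics is $5.46$-optimal for Gaussian targets by \cite[Example 14]{EL24}. Its relaxation time therefore exceeds that of the best lift by less than $20\%$.
\item As $\eps\uparrow1$, we have $\tau(\eps)\sim48^{1/4}\sqrt{1-\eps}$. To see this, note that the proof of Lemma \ref{lem:speed} works for every $T$ with $\spec(\mathcal Q_T)\subset(\eps,1/\eps)$, and that this is an open condition on $T$. By Lemma \ref{lem:Q} and Theorem \ref{thm:sharp}, $\tau(\eps)$ is thus the first time at which it fails. For small $T$, the kernel of $\mathcal Q_T-I$ is $(t_1+t_2-T)/2+O(T^3)$ by \eqref{eq:Q}, so that the extreme eigenvalues of $\mathcal Q_T$ are $1\pm T^2/\sqrt{48}+O(T^4)$.
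\item Theorems \ref{thm:lower} and \ref{thm:sharp} identify the best lower bound that depends on the diffusion only through its spectral gap. We do not claim that it is attained for a given non-Gaussian target.
\end{enumerate}
\end{rema}

\subsection{Spectral gaps of lifts}

If a lift satisfies $\norm{\hat P_t}\leq e^{-\nu(t-T)}$ for all $t\geq0$, then Theorem \ref{thm:lower} gives
\begin{equation*}
    T+\frac1\nu\ \geq\ \frac{\tau(e^{-1})}{\sqrt{2\gap(L)}}\,,
\end{equation*}
which improves the corresponding estimate in \cite[Theorem 11]{EL24} by the factor $\tau(e^{-1})$. The problem posed in \cite[Remark 12]{EL24} is whether the delay $T$ can be dropped, at the expense of a constant. The next result shows that it cannot.

\begin{theo}[No square-root bound for the spectral gap]\label{thm:gap}
For every non-degenerate Gaussian measure on $\R^d$ and every $n\geq2$, the corresponding overdamped Langevin diffusion has a lift which is a linear diffusion on $\R^{nd}$ and satisfies
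\begin{equation*}
    \gap(\hat L)=-\lim_{t\to\infty}\frac1t\log\norm{\hat P_t}=\cot\Big(\frac\pi{2n}\Big)\sqrt{2\gap(L)}\,.
\end{equation*}
In particular, $\gap(\hat L)$ is not bounded from above by any function of $\gap(L)$.
\end{theo}

\begin{proof}
Let $\nu=\cot(\pi/(2n))$ and $\Theta(s)=\big(\frac{\nu-s}{\nu+s}\big)^n$. Then $\Theta$ is admissible, and $\Theta(i)=(e^{-i\pi/n})^n=-1$. The space $H_\Theta$ consists of the functions $p(t)e^{-\nu t}$ with $p$ a polynomial of degree less than $n$. On this space, the generator $\diff/\!\diff t$ has $-\nu$ as its only eigenvalue. For the lift from Lemma \ref{lem:gauss}, the asymptotic decay rate is therefore $\nu\sqrt m$, which implies $\gap(\hat L)\geq\nu\sqrt m$. Equality holds because $-\nu\sqrt m$ is an eigenvalue of $\hat L$.
\end{proof}

\begin{rema}
For $n=2$, the rate in Theorem \ref{thm:gap} is that of critical Langevin dynamics. Generalised Langevin dynamics with one further variable was identified as a lift, and studied in the Gaussian case, in \cite{BLW}. Outside the setting of lifts, it was observed in \cite[Section 5.1]{Xu} that passing noise through a long chain of variables can make the spectral gap much larger than the singular value gap, see also \cite{EL26}. Theorem \ref{thm:gap} shows that this mechanism is compatible with the lift conditions \eqref{eq:lift}.
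\end{rema}

\end{document}
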